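# The $M_{T2}$ endpoint for general event topologies and general production kinematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kinematic endpoint of the stransverse mass $M_{T2}$ for two arbitrary decay chains, with different parents, arbitrary test masses, and any values of the pair energy $\sqrt{\hat s}$ and the upstream momentum $U_T$. Each chain enters through its parent mass and a single rapidity. The endpoint is then fixed by the signs of an explicit quadratic and an explicit quartic polynomial on an interval. Earlier formulas at finite nonzero $U_T$ were confined to identical chains. For different parents, we find that the $U_T$-invariant test masses form an arc rather than a point. We also reduce the on-shell constrained $M_2$ variables with one visible particle per chain and given resonance masses to the ordinary asymmetric $M_{T2}$, and we derive the $M_{T2_\perp}$ shape for cascades of any length. We illustrate the results with chargino decays.

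## 1 Introduction

Many dark matter searches at the Large Hadron Collider (LHC) target events in which two heavy parents decay to visible and invisible particles. Neither parent can be reconstructed, so the masses must be inferred from features such as the upper endpoint of the stransverse mass $M_{T2}$ [1, 2] (see [3] for a review). The endpoint depends on the decay topologies and on the test masses chosen for the invisible particles. It also depends on the invariant mass $\sqrt{\hat s}$ of the parent pair and on the upstream transverse momentum $U_T$ against which the pair recoils.

Let us recall which cases have been worked out.

- **(a) Identical chains.** The endpoint was found for $U_T=0$ in [4], for $U_T\to\infty$ in [5], and for finite $U_T$ in [6]. The last result was recently extended to more than two identical parents [7].
- **(b) Different children or different parents.** For different children, Ref. [8] gave formulas at $U_T=0$ and $U_T\to\infty$, and studied intermediate values numerically. For different parents, Ref. [9] gave the limit of unrestricted boosts. Related variables for asymmetric production were studied in [10].
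- **(c) Several invisible particles per chain.** Building on [11] (see also [12]), Mahbubani, Matchev and Park [13] found the $U_T=0$ endpoint for the ten topologies with one visible and up to two invisible particles per chain, and for different parents. They also proposed to measure the masses of different parents by locating the test masses at which the endpoint is independent of $U_T$.
- **(d) Constrained variables and shapes.** Ref. [13] defined an on-shell constrained variable $M_2$ for each of its ten topologies. Four of these were not reduced to $M_{T2}$, and such variables are handled by dedicated numerical methods [14, 15, 16]. Ref. [13] also extended the $M_{T2_\perp}$ shape of [17] to the ten topologies.

To our knowledge, no endpoint formula exists when the chains differ and $U_T$ is finite and nonzero, although this is the generic situation. The main goal of this paper is to supply one. The result, eq. (2.12), holds for any two chains and all production kinematics.

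We derive it in Section 2 and evaluate its inputs for specific topologies in Section 3. Section 4 treats the constrained variables, Section 5 the case of different parents, and Section 6 the shapes. All results are analytical, and the numbers we quote are evaluations of the formulas.

## 2 The endpoint for arbitrary decay chains

### 2.1 General setup

The parents $A_1$ and $A_2$ have masses $M_1\le M_2$. The visible products of $A_i$ have total invariant mass $v_i$ and transverse momentum $\vec p_{Ti}$. The pair has transverse momentum $\vec P_T=\vec p_{T1}+\vec p_{T2}+\vec p_T^{\,\rm miss}$, with $|\vec P_T|=U_T$. For test masses $\tilde m_i\ge0$,

$$
M_{T2}=\inf_{\vec q_1+\vec q_2=\vec p_T^{\,\rm miss}}\ \max_i M_{Ti},\qquad
M_{Ti}^2=v_i^2+\tilde m_i^2+2\Big(\sqrt{v_i^2+p_{Ti}^2}\sqrt{\tilde m_i^2+q_i^2}-\vec p_{Ti}\cdot\vec q_i\Big).
\tag{2.1}
$$

The endpoint $M_{T2}^{max}$ is the supremum over all kinematically allowed events with given $\sqrt{\hat s}$ and $U_T$. We neglect widths, cuts and detector effects, and assume that the visible particles are assigned to the correct parents.

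Since $M_{Ti}\ge v_i+\tilde m_i$, the endpoint is at least $\tilde M_0=\max_i(v_i^{max}+\tilde m_i)$. We therefore fix a trial value $\tilde M>\tilde M_0$ and ask whether $M_{T2}^{max}\le\tilde M$.

In a two-body decay of a mass $M$ to masses $v$ and $m$, the sum of the energy and momentum of the first daughter is

$$
\omega(M;v,m)=\frac{M^2+v^2-m^2+\sqrt{(M^2-v^2-m^2)^2-4v^2m^2}}{2M}.
\tag{2.2}
$$

The fraction $f=\omega/M$ is the largest root of $v^2/f+m^2/(1-f)=M^2$, with $f=1$ if $m=0$. Hence $\omega/M$ is non-decreasing in $M$, and $M\omega$ is strictly increasing.

Let $E$ and $p$ be the energy and momentum of the visible system in the rest frame of $A_i$. We define a rapidity $a_i$ and two related numbers by

$$
e^{a_i}=\max_{\text{decays of }A_i}\frac{E+p}{\omega(\tilde M;v,\tilde m_i)},\qquad
\alpha_i=\frac{\tilde M}{M_i}e^{a_i}-1,\qquad
\beta_i=\frac{\tilde M}{M_i}e^{-a_i}-1 .
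\tag{2.3}
$$

We shall see that no other information about the chain is needed.

### 2.2 A single event

Following [18], consider the set of parent transverse momenta allowed at the trial mass,

$$
K_i=\{\vec p_{Ti}+\vec q_i:\ M_{Ti}\le\tilde M\}.
$$

It is nonempty, and it is convex because $M_{Ti}^2$ is convex in $\vec q_i$. As in [17], we project on a transverse unit vector $\vec n$ and denote components along it by a subscript $n$. We need $h_i=\inf_{\vec P\in K_i}P_n$.

By the Cauchy–Schwarz inequality, the infimum of $M_{Ti}^2$ over the component of $\vec q$ orthogonal to $\vec n$ is

$$
v^2+\tilde m^2+2\Big(\sqrt{v^2+p_n^2}\sqrt{\tilde m^2+q_n^2}-p_nq_n\Big).
$$

This is a squared invariant mass in $1+1$ dimensions. Put $p^+=p_n+\sqrt{v^2+p_n^2}$. If $p^+=0$, the allowed $q_n$ are unbounded below and $h_i=-\infty$.

Otherwise, at the lowest allowed $q_n$ the two-particle system has mass $\tilde M$, and the visible particle moves along $+\vec n$ in its rest frame. The rapidity $\tilde y$ of the system then satisfies $p^+=\omega e^{\tilde y}$, so

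$$
h_i=\tilde M\sinh\ln\frac{p_i^+}{\omega(\tilde M;v_i,\tilde m_i)}
=\frac12\left(\frac{\tilde M p_i^+}{\omega}-\frac{\tilde M\omega}{p_i^+}\right).
\tag{2.4}
$$

When finite, $h_i$ is continuous and strictly decreasing in $\tilde M$.

Suppose that $h_1+h_2>P_n$ for some $\vec n$. The same is true at a slightly larger trial mass. At that mass $\vec P_T\notin K_1+K_2$, so $M_{T2}>\tilde M$.

Conversely, suppose that $M_{T2}>\tilde M$, and pick a trial mass strictly between the two. At that mass $\vec P_T$ lies outside the convex set $K_1+K_2$. A separating line gives a direction with $h_1+h_2\ge P_n$, and this inequality becomes strict at $\tilde M$. Thus

$$
M_{T2}>\tilde M\iff h_1+h_2>P_n\ \text{ for some }\vec n .
\tag{2.5}
$$

### 2.3 Maximization over all events

**The decays.** Fix $\vec n$ and the parent momenta, and write the $n$-component of the momentum of $A_i$ as $M_i\sinh y_i$. In the rest frame of $A_i$, the spacelike unit vector $n$ has a time component of size $|\sinh y_i|$ and a spatial part of length $\cosh y_i$. Therefore

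$$
p_n=E\sinh y_i+p\cosh y_i\cos\vartheta ,
\tag{2.6}
$$

where $\vartheta$ is the decay angle relative to that spatial part. The largest $p^+$ occurs at $\vartheta=0$ and equals $(E+p)e^{y_i}$. By eqs. (2.3) and (2.4), the largest $h_i$ is $\tilde M\sinh(y_i+a_i)$.

The two decays can be chosen independently. Hence $M_{T2}^{max}\le\tilde M$ if and only if

$$
G\equiv\sum_i\Big[\tilde M\sinh(y_i+a_i)-M_i\sinh y_i\Big]
=\frac12\sum_iM_i\left(\alpha_ie^{y_i}-\beta_ie^{-y_i}\right)\le0
\tag{2.7}
$$

for every pair $(y_1,y_2)$ that can occur.

**The production.** Define the relative rapidity $\zeta\ge0$ of the parents by

$$
\hat s=M_1^2+M_2^2+2M_1M_2\cosh\zeta .
$$

Decompose their four-velocities as $u_i=n\sinh y_i+t_i\cosh y_i$, where the $t_i$ are future unit timelike vectors orthogonal to $n$. Then

$$
\cosh\zeta=\cosh y_1\cosh y_2\;t_1\cdot t_2-\sinh y_1\sinh y_2\ \ge\ \cosh(y_1-y_2).
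$$

Every occurring pair therefore lies in the region

$$
|y_1-y_2|\le\zeta,\qquad |P_n|=|M_1\sinh y_1+M_2\sinh y_2|\le U_T .
\tag{2.8}
$$

All points of this region with $P_n=\pm U_T$ do occur. To see this, put both transverse momenta along $\vec n$, and adjust $t_1\cdot t_2\ge1$ by a relative boost along the beam.

Now set $z=e^{y_1-y_2}$ and

$$
\bar\alpha=\frac{M_1\alpha_1z+M_2\alpha_2}{M_1z+M_2},\qquad
\bar\beta=\frac{M_1\beta_1+M_2\beta_2z}{M_1+M_2z},\qquad
w^2=\frac{(M_1z+M_2)(M_1+M_2z)}{z}.
\tag{2.9}
$$

Define $\chi$ by $\sum_iM_ie^{\pm y_i}=we^{\pm\chi}$. In these variables

$$
P_n=w\sinh\chi,\qquad G=\tfrac12 we^{-\chi}\left(\bar\alpha e^{2\chi}-\bar\beta\right).
\tag{2.10}
$$

At fixed $z$ the bracket is affine in $e^{2\chi}$. So $G\le0$ throughout the region (2.8) exactly when $G\le0$ at the two ends $P_n=\pm U_T$, which are realized by events. The two conditions combine to

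$$
U_T\,|\bar\alpha+\bar\beta|\le\sqrt{w^2+U_T^2}\;(\bar\beta-\bar\alpha).
$$

Equivalently, $\bar\beta\ge\bar\alpha$ and $w^2(\bar\beta-\bar\alpha)^2\ge4U_T^2\bar\alpha\bar\beta$. To clear denominators we introduce $Q=zw^2(\bar\beta-\bar\alpha)$ and $L=zw^2\bar\alpha\bar\beta$:

$$
\begin{aligned}
Q(z)&=M_1M_2(\beta_2-\alpha_1)z^2+\left[M_1^2(\beta_1-\alpha_1)+M_2^2(\beta_2-\alpha_2)\right]z+M_1M_2(\beta_1-\alpha_2),\\
L(z)&=(M_1\alpha_1z+M_2\alpha_2)(M_1\beta_1+M_2\beta_2z).
\end{aligned}
\tag{2.11}
$$

We arrive at our main result. For every $\tilde M>\tilde M_0$,

$$
\boxed{\,M_{T2}^{max}\le\tilde M\iff Q(z)\ge0\ \text{ and }\ Q(z)^2\ge4U_T^2\,zL(z)\ \text{ for all }z\in[e^{-\zeta},e^{\zeta}].\,}
\tag{2.12}
$$

The endpoint is the infimum of the $\tilde M>\tilde M_0$ that pass this test. It is non-decreasing in both $\hat s$ and $U_T$, so eq. (2.12) also applies to samples defined by upper bounds on these quantities. If $\hat s$ is unrestricted, all $z>0$ are included.

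The inverse relation is explicit. If $Q\ge0$ on the interval, the largest upstream momentum for which the endpoint stays at or below $\tilde M$ is

$$
U_T^*=\inf_{z:\ L(z)>0}\frac{Q(z)}{2\sqrt{zL(z)}} .
\tag{2.13}
$$

The infimum lies at an end of the interval or at a root of $2zLQ'=Q(L+zL')$. This equation is at most quartic, so $U_T^*$ is expressible in radicals of the $M_i$, $\alpha_i$, $\beta_i$ and $e^\zeta$.

### 2.4 Known limits

**No upstream momentum.** Let $k$ be the parents' momentum in their CM frame and $\sinh\eta_i=k/M_i$, so that $\zeta=\eta_1+\eta_2$. For $P_n=0$, eq. (2.7) reads $a_1+a_2+y_1+y_2\le0$. The sum $y_1+y_2$ is largest at $z=e^\zeta$, which gives

$$
a_1+a_2+\eta_1-\eta_2\le0 .
\tag{2.14}
$$

For one massless visible particle per chain, with maximal rest-frame energy $\mu_i$, the endpoint therefore solves

$$
(\tilde M^2-\tilde m_1^2)(\tilde M^2-\tilde m_2^2)=4\tilde M^2\mu_1\mu_2\,e^{\eta_1-\eta_2}.
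\tag{2.15}
$$

This contains the $U_T=0$ formulas of [8, 13] for such chains.

**Identical chains.** Take $M_i=M$, $a_i=a$ and $y_{1,2}=Y\pm d$. Then $G=2\cosh d\,[\tilde M\sinh(Y+a)-M\sinh Y]$. The range of $Y$ is widest at $d=0$, so $\hat s$ drops out. The conditions at $\sinh Y=\pm U_T/2M$ give the two branches of [6].

**Unrestricted boosts.** If eq. (2.12) is to hold for all $U_T$ and all $z>0$, we need $\alpha_i\le0\le\beta_i$. This is the region found in [9].

## 3 Effective event topologies

### 3.1 The rapidity of a decay chain

We now compute $a$ for one chain and drop the index $i$. Let $A=B_0\to B_1\to\dots\to B_J$ be the successive on-shell particles from which all the visible particles descend.

Step $j$ emits an invisible system. Its minimal mass $m_j$ is the sum of the masses of the on-shell particles emitted in that step, and later invisible decays of those particles are irrelevant. The maximal rapidity $\sigma_j$ of $B_j$ in the frame of $B_{j-1}$ is given by

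$$
M_{B_j}e^{\sigma_j}=\omega(M_{B_{j-1}};M_{B_j},m_j).
\tag{3.1}
$$

A boost of rapidity $\sigma$ multiplies $E+p$ by at most $e^\sigma$, with equality when it is aligned with the momentum. Also, $\omega$ is non-increasing in its last argument. Let $m_I(v)$ be the smallest invisible mass compatible with visible mass $v$ in the decay of $B_J$. Then

$$
a=\sum_{j=1}^J\sigma_j+\max_v\ \ln\frac{\omega(M_{B_J};v,m_I(v))}{\omega(\tilde M;v,\tilde m)} .
\tag{3.2}
$$

**One visible particle.** Here $v$ is fixed. For all $\hat s$ and $U_T$, the chain is equivalent to a two-body decay with an effective invisible mass $M_\Psi$:

$$
M_\Psi^2=(M-\Omega)\left(M-\frac{v^2}{\Omega}\right),\qquad
\Omega=\omega(M_{B_J};v,m_I)\prod_{j=1}^Je^{\sigma_j}.
\tag{3.3}
$$

For $v=0$ and $J\le1$ these are the replacement rules of [13]. For $v=0$ we put $\rho=M_\Psi^2/M^2$, so that $\Omega=2\mu=M(1-\rho)$ and

$$
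1+\alpha=\frac{1-\rho}{1-\tilde m^2/\tilde M^2},\qquad
1+\beta=\frac{\tilde M^2-\tilde m^2}{M^2-M_\Psi^2}.
\tag{3.4}
$$

**Several visible particles.** The maximization in eq. (3.2) is elementary when $m_I(v)=m$ is constant. This holds if the decay of $B_J$ contains a single invisible particle, or if it has no on-shell intermediate states.

Differentiating the equation for $f$ below eq. (2.2), we find

$$
\frac{\partial\ln\omega(M;v,m)}{\partial v^2}=-\frac{1}{\big(\gamma+\sqrt{\gamma^2-v^2}\big)^2-v^2},\qquad
\gamma=\frac{M^2-v^2-m^2}{2m}.
$$

The right-hand side increases with $\gamma$. The derivative of the logarithm in eq. (3.2) thus has the sign of $\gamma-\tilde\gamma$, where $\gamma$ refers to the true decay of $B_J$ and $\tilde\gamma$ to the test decay. This difference is linear in $v^2$.

For $\tilde m\le m$ it is non-decreasing, so the maximum is at $v^{min}$ or $v^{max}$. For $\tilde m>m$ it decreases, so the maximum is at the allowed $v^2$ closest to

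$$
v_*^2=m\tilde m+\frac{\tilde mM_{B_J}^2-m\tilde M^2}{\tilde m-m}.
\tag{3.5}
$$

Vanishing masses are covered by taking limits. For other cascades, eqs. (2.12) and (3.2) remain exact, but the function $m_I(v)$ must be supplied.

### 3.2 Application to chargino decays

Take one massless visible particle per chain and zero test masses. Then $\alpha_i=-\rho_i\le0$, so the binding sign in eq. (2.10) is $\chi\le0$. The condition is linear in $\tilde M^2$ and gives

$$
\big(M_{T2}^{max}\big)^2=\max_{|\ln z|\le\zeta}\
\frac{4\mu_1\mu_2(M_1+M_2z)}{2\mu_2+2\mu_1z}
\left[1-\frac{M_1\rho_1z+M_2\rho_2}{M_1z+M_2}\left(\frac{\sqrt{w^2+U_T^2}-U_T}{w}\right)^{2}\right].
\tag{3.6}
$$

Consider the spectrum used in [13], with a 500 GeV chargino, 400 GeV sleptons and sneutrinos, and a 100 GeV neutralino. Let one chargino decay through a slepton and the other through a sneutrino. Then $\rho_1=1/16$ and $\rho_2=16/25$.

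At $U_T=0$ the endpoint is 290 GeV for every $\hat s$, as in [13]. At $U_T=500$ GeV it is 336 GeV for production at threshold, where $z=1$. Once $\sqrt{\hat s}\ge1250$ GeV, the value $z=1/4$ is available and the endpoint is at least 367 GeV.

Upstream momentum thus makes the endpoint depend on $\hat s$ even for equal parent masses. The configuration with the parents at relative rest, which is extremal for identical chains, underestimates it here by more than 30 GeV.

## 4 Maximally constrained invariant mass variables

Assume a topology with one visible particle per chain, and assign test values to all masses except that of the parents. The variable $M_2$ of [13] is the lowest common parent mass for which the mass-shell and missing momentum constraints can all be solved.

Let $\tilde M$ exceed the threshold $\tilde M_{th}$ at which both assumed chains are open. Define $\tilde\Omega_i(\tilde M)$ and $\tilde M_{\Psi_i}(\tilde M)$ by eq. (3.3), using the test spectrum with parent mass $\tilde M$.

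By Lorentz invariance, a parent four-momentum $P$ with $P^2=\tilde M^2$ is compatible with the visible four-momentum $p$ exactly when $P\cdot p/\tilde M$ is a rest-frame energy that the chain can produce. Fix the transverse part of $P$ and vary $P_z$. For $p_T\ne0$, the product $P\cdot p$ takes all values from its minimum to infinity. The transverse part is therefore allowed exactly when this minimum does not exceed $\tilde M$ times the *largest* possible energy.

The same condition holds for a two-body decay with invisible mass $\tilde M_\Psi$, where it is equivalent to $M_T\le\tilde M$ [18]. The allowed set is thus $K_i$ with $\tilde m_i=\tilde M_{\Psi_i}(\tilde M)$, and the constraints are solvable exactly when $\vec P_T\in K_1+K_2$.

In eq. (2.4), $\omega$ is now $\tilde\Omega_i$. This is a constant multiple of the function (2.2) for the first decay step, so $h_i$ is still continuous and strictly decreasing in $\tilde M$. The separation argument of Section 2.2 then shows that, for $\tilde M>\tilde M_{th}$,

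$$
M_2\le\tilde M\iff M_{T2}\big(\tilde M_{\Psi_1}(\tilde M),\tilde M_{\Psi_2}(\tilde M)\big)\le\tilde M .
\tag{4.1}
$$

Every such $M_2$, including the variables $M_{2(c)}$, $M_{2(f)}$, $M_{2(h)}$ and $M_{2(i)}$ of [13] with given resonance masses, can thus be computed by bisection with an asymmetric $M_{T2}$ code such as [19]. Its endpoint follows from eq. (2.12) with $e^{a_i}=\Omega_i/\tilde\Omega_i(\tilde M)$, even if the assumed masses or topology are wrong.

One case needs no iteration. Suppose both chains have $J\ge1$, $v=0$ and all $m_j=0$, as in the slepton decay of the chargino. Then $\tilde\Omega_i=\tilde M(1-r_i^2)$, where $r_i$ is the test value of $m_I/M_{B_J}$. By eq. (2.4), this amounts to a zero test mass and a rescaled visible momentum:

$$
M_2=\max\left\{\tilde M_{th},\ M_{T2}(0,0)\Big|_{\vec p_{Ti}\to\vec p_{Ti}/(1-r_i^2),\ \ \vec P_T\text{ fixed}}\right\}.
\tag{4.2}
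$$

## 5 Upstream momentum invariance for different parents

We take one massless visible particle per chain. We ask for which test masses the endpoint at a given $U_T>0$ equals its value $\tilde M$ at $U_T=0$.

### 5.1 Events with fixed $\sqrt{\hat s}$

Assume $\zeta>0$ and put $z_0=e^\zeta$. At the $U_T=0$ endpoint, eq. (2.14) is an equality, so $\bar\alpha(z_0)=\bar\beta(z_0)$. The second inequality in eq. (2.12) then forces

$$
\bar\alpha(z_0)=\bar\beta(z_0)=0 .
\tag{5.1}
$$

**Equal parents.** Here $y_1+y_2=0$ whenever $P_n=0$, so the same argument applies to every $z$ in the interval. It gives $\alpha_i=\beta_i=0$, that is, $\tilde M=M_1$ and $\tilde m_i=M_{\Psi_i}$. The invariant point of [8, 13] is therefore unique, for any $U_T>0$.

**Different parents.** Eq. (5.1) says that two particles of mass $\tilde M$, with rapidities $\eta_1+a_1$ and $-\eta_2+a_2$, have total momentum $(\sqrt{\hat s},0)$. Their rapidities must be $\pm\theta$, where

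$$
\tilde M\cosh\theta=\tfrac12\sqrt{\hat s},\qquad \tilde M\sinh\theta\equiv k+\kappa .
$$

This leaves one free parameter, $\kappa$. Let $E_i=M_i\cosh\eta_i$. Solving eq. (3.4) for the test masses, we obtain

$$
\begin{aligned}
\tilde M^2&=\tfrac14\hat s-(k+\kappa)^2,\\
\tilde m_1^2&=\tilde M^2-(1-\rho_1)(E_1+k)\left(\tfrac12\sqrt{\hat s}-k-\kappa\right),\\
\tilde m_2^2&=\tilde M^2-(1-\rho_2)(E_2-k)\left(\tfrac12\sqrt{\hat s}+k+\kappa\right).
\end{aligned}
\tag{5.2}
$$

It remains to impose eq. (2.12) at the other values of $z$. With $\kappa_0=(E_2-E_1)/2=(M_2^2-M_1^2)/(2\sqrt{\hat s})$, we have

$$
M_1\alpha_1e^{\eta_1}=\kappa_0+\kappa,\qquad M_1\beta_1e^{-\eta_1}=\kappa_0-\kappa ,
$$

and eq. (5.1) fixes $\alpha_2$ and $\beta_2$. Substituting in eq. (2.11) with $z=z_0e^{-2u}$, $0\le u\le\zeta$, we find

$$
Q=4\kappa_0\tilde Mz_0(1-e^{-2u})e^{-u}\cosh(\theta-u),\qquad
L=z_0(1-e^{-2u})^2(\kappa^2-\kappa_0^2).
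$$

The invariant test masses are therefore exactly the points of the curve (5.2) with $\tilde M>0$, $\tilde m_i^2\ge0$ and

$$
U_T^2(\kappa^2-\kappa_0^2)\le4\kappa_0^2\tilde M^2\min_{0\le u\le\zeta}\cosh^2(\theta-u).
\tag{5.3}
$$

In particular, the whole arc $|\kappa|\le\kappa_0$ is invariant for *every* $U_T$, wherever its test masses are real. At its end $\kappa=-\kappa_0$,

$$
\tilde M^2=M_1M_2e^{\eta_1-\eta_2},\qquad \tilde m_i=\frac{M_{\Psi_i}}{M_i}\tilde M .
\tag{5.4}
$$

If both $M_{\Psi_i}$ are nonzero, a segment of positive length next to this end has real test masses.

The point proposed in [13] is $\tilde m_i=M_2M_{\Psi_i}/M_i$, which is the $\hat s\to\infty$ limit of eq. (5.4). For nonzero $M_{\Psi_i}$ it is not invariant at any finite $\hat s$. Indeed, $M_1e^{\eta_1}<M_2e^{\eta_2}$, so eq. (2.15) gives $\tilde M<M_2$ there. Eq. (3.4) then gives $\alpha_1,\alpha_2>0$, which contradicts eq. (5.1).

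### 5.2 Events with unrestricted $\sqrt{\hat s}$

Now the $U_T=0$ endpoint satisfies $a_1+a_2+\ln(M_2/M_1)=0$, that is, $\alpha_1=\beta_2$. Then $Q$ is linear in $z$, while the leading term of $zL$ is $M_1M_2\alpha_1^2z^3$. Invariance requires $\alpha_1=\beta_2=0$, or

$$
\tilde m_1=\frac{M_{\Psi_1}}{M_1}\tilde M,\qquad \tilde m_2^2=\tilde M^2-M_2^2+M_{\Psi_2}^2 .
\tag{5.5}
$$

Using $(1+\alpha_i)(1+\beta_i)=\tilde M^2/M_i^2$, we get

$$
Q=(M_2^2-M_1^2)\left(z+\frac{\tilde M^2}{M_1M_2}\right),\qquad
L=\frac{(\tilde M^2-M_1^2)(\tilde M^2-M_2^2)}{M_1M_2}.
$$

Minimizing $Q^2/z$ turns eq. (2.12) into

$$
U_T^2(\tilde M^2-M_1^2)(\tilde M^2-M_2^2)\le\tilde M^2(M_2^2-M_1^2)^2 .
\tag{5.6}
$$

For the example of [13], with parents of 200 and 1000 GeV and children of 100 GeV, take $U_T=500$ GeV. The invariant arc then runs from $\tilde M=995$ GeV, where $\tilde m_2=0$, to $\tilde M=2172$ GeV. Invariance alone does not single out the true value of 1000 GeV.

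The masses can instead be read from the upper end $\tilde M_+>M_2$ of the arc. Equality in eq. (5.6) is equivalent to

$$
R^2M_2^2-M_1^2=(R^2-1)\tilde M_+^2,\qquad
R=\frac{U_T}{2\tilde M_+}+\sqrt{1+\frac{U_T^2}{4\tilde M_+^2}} .
\tag{5.7}
$$

As $U_T$ grows, $\tilde M_+$ decreases and $R$ strictly increases. Two different values of $U_T$ therefore give two independent linear equations for $M_1^2$ and $M_2^2$. Eq. (5.5) then gives both $M_{\Psi_i}$. This determination is one of principle, since the $U_T=0$ endpoint is approached only at large $\hat s$.

## 6 The shapes of $M_{T2_\perp}$ distributions

We again take one massless visible particle per chain, and assume that the decays follow pure phase space. For $\vec n\perp\vec P_T$ and zero test mass, the doubly projected variable is $x=2\sqrt{p_{1n}p_{2n}}$ when the product is positive, and zero otherwise [17]. Other test masses follow by a change of variable [13, 17]. We normalize to the events with $x>0$.

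By eq. (2.6), $p_{in}$ is uniform on $[-\mathcal E_ie^{-y_i},\mathcal E_ie^{y_i}]$, where $\mathcal E_i$ is the visible energy in the parent frame. The two components have the common sign $\pm$ with probability $e^{\pm(y_1+y_2)}/(4\cosh y_1\cosh y_2)$, independently of the energies. Given that sign,

$$
x^2=4\mathcal E_1\mathcal E_2\,e^{\pm(y_1+y_2)}\,\xi\xi',
\tag{6.1}
$$

with $\xi$ and $\xi'$ independent and uniform on $[0,1]$. For equal parents $y_1+y_2=0$.

**Two-body cascades.** Let $J$ now count the resonances $B_j$ in both chains together. Each boost multiplies the visible energy by an independent factor, uniform on $[e^{-\sigma_j},e^{\sigma_j}]$.

For equal parents and $\mu=\sqrt{\mu_1\mu_2}$, the quantity $T=2\ln(2\mu/x)$ is then a sum of $J+2$ independent variables with exponential densities of unit slope. Two are supported on $[0,\infty)$, and the others on $[0,2\sigma_j]$. The exponential factors out of the convolution. Writing each interval as the difference of two half-lines, we obtain

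$$
\frac{dN}{dx}=\frac{2^Jx}{(J+1)!\,\mu^2\prod_j(1-e^{-2\sigma_j})}
\sum_{S\subseteq\{1,\dots,J\}}(-1)^{|S|}\Big[\ln\frac{2\mu}{x}-\sum_{j\in S}\sigma_j\Big]_+^{J+1},
\tag{6.2}
$$

where $[t]_+=\max(t,0)$. The cases $J=0,1,2$ reproduce the two-body cascade shapes of [13, 17].

**General topologies.** If some steps emit several invisible particles, eq. (6.2) holds at fixed invariant masses of the emitted systems. It is then averaged over these masses with their phase space weights. For different parents one also replaces $\mu$ by $\mu e^{\pm(y_1+y_2)/2}$, and averages over production with the sign probabilities given above.

**Behavior near the endpoint.** Consider a step, including the last one in each chain, that emits $N_m$ massive and $N_0$ massless invisible particles. The probability that their squared invariant mass is within $\epsilon$ of its minimum scales as $\epsilon^c$, with

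$$
c=\tfrac32(N_m-1)+2N_0\quad(N_m\ge1),\qquad c=N_0-1\quad(N_m=0).
$$

This is standard threshold counting (compare [20]). In the first case each of the $3(N_m-1)$ nonrelativistic momentum components contributes $\epsilon^{1/2}$, and each massless particle contributes $\epsilon^2$. In the second case the phase space of a system of mass $m$ scales as $m^{2(N_0-2)}$.

For equal parents, an event is near the endpoint only when all these masses and all $J+2$ uniform variables are near their extreme values, and $T$ is linear in each deviation to leading order. The fraction of events within $\epsilon$ of the endpoint is therefore of order

$$
\epsilon^{\,2+J+\sum_{\rm steps}c}.
\tag{6.3}
$$

Lowering the power by one, as appropriate for a density, reproduces every entry in Table 1 of [13].

## 7 Conclusions and summary

We have removed the restrictions on topology and production kinematics from the interpretation of the $M_{T2}$ endpoint.

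- **General events.** Eq. (2.12) gives the endpoint for any two chains, any test masses, and any $\sqrt{\hat s}$ and $U_T$. Its inputs are in closed form for every decay tree with one visible particle, and for the chains with several visible particles identified in Section 3.1.
- **Constrained variables.** With one visible particle per chain and given resonance masses, $M_2$ is determined by the ordinary asymmetric $M_{T2}$ through eq. (4.1).
- **Different parents.** The $U_T$-invariant test masses form the arc (5.2)–(5.3). For unrestricted $\hat s$, its upper end at two values of $U_T$ determines both parent masses and both effective invisible masses.
- **Shapes.** Eqs. (6.2) and (6.3) extend the $M_{T2_\perp}$ distribution and its fall-off to cascades of any length.

These results are at parton level. We have not studied how densely realistic samples populate the endpoints, and we have not derived the shape of the unprojected $M_{T2}$ distribution.
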